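# THE WITTEN GENUS OF MANIFOLDS COVERED BY LINES

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** We show in this note that rational curves on a projective manifold can force its Witten genus to vanish. Everything is over $\mathbb C$.

Let $X$ be a projective manifold with $p_1(X)=0$ in $H^4(X;\mathbb Q)$. Its **Witten genus** is the modular form
$$\mathrm{Wit}(X)=\int_X\prod_i\frac{x_i}{\sigma(x_i)},$$
where the $x_i$ are the Chern roots of $X$ and $\sigma$ is the Weierstrass function of a lattice $\Lambda\subset\mathbb C$.

A **family of lines** will mean a connected component $M$ of the Hilbert scheme of $X$ all of whose members are smooth rational curves. For example, a manifold swept out by straight lines in some projective embedding is covered by such a family. The scheme $M$ may be singular, non-reduced or of excess dimension.

**Theorem.** *Let $X$ be a rationally connected projective spin manifold covered by a family of lines $M$. Suppose that either*

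(a) *$X$ is string and $b_3(X)=0$ (more generally, $p_1/2=0$ in $CH^2(X)$), or*

(b) *$p_1(X)=0$ in $H^4(X;\mathbb Q)$ and $H_1(M;\mathbb Z)=0$.*

*Then $\mathrm{Wit}(X)=0$.*

Fano manifolds are rationally connected. So *every string Fano manifold with $b_3=0$ that is covered by lines has zero Witten genus*. By bend-and-break, the covering hypothesis holds whenever $X\subset\mathbb P^N$ and $K_X=\mathcal O(-i)$ with $2i>\dim X+1$.

The geometry behind the proof is the following. Let $E=\mathbb C/\Lambda$. There are no maps of degree one from $E$ to a line, but there is a derived space $Y$ of such quasi-maps. It carries a holomorphic volume form and a coherent cohomology class $\beta$, the *instanton class*, with $\int_Y\beta$ a nonzero multiple of $\mathrm{Wit}(X)$. The same class is defined on the projective variety of quasi-maps of large degree. There Hodge theory makes it vanish near the locus where the map is constant on $E$. Attaching very free curves to $E$ carries this vanishing back to $Y$.

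**0.2.** The problem comes from the chiral structure sheaf of [MSV], §5. By [GMS], the obstruction to its existence is $ch_2(X)$, and its character gives the Witten genus. Witten [W] and Tan and Yagi [TY], [Y] argued physically that instantons can destroy the cohomology of this sheaf. This would explain the Kähler case of the Höhn–Stolz conjecture [S], which says that a string Fano manifold has zero Witten genus; cf. [De].

The earlier published results on this case use a group action on $X$, or a presentation of $X$ as a complete intersection in a manifold with a group action. See [HBJ], [CH], [De] and, for the most general ones, Wiemeler [Wi1], [Wi2]. Neither is assumed here.

We do not settle the conjecture for all Fano manifolds. What is missing is explained in 5.4.

**0.3.** The note is arranged as follows. §1 lists the known results we use. §2 concerns determinant lines and §3 spaces of quasi-maps. In §4 we construct $Y$ and $\beta$ and compute $\int_Y\beta$. In §5 we prove that $\beta$ vanishes on $Y$.

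**0.4.** Several ideas are borrowed. That rational curves should be responsible for the vanishing is the proposal of [W], [TY]. The Witten class appears as a volume form on degree zero maps from $E$ in Costello [C]. The effect of $ch_2$ on the canonical class of the space of lines through a point is computed in [dJS], [AC]. Lemma 3.2 is an analytic form of the Grinberg–Kazhdan–Drinfeld theorem [Dr]. Attaching teeth is the method of [KMM]. Obtaining coherent vanishing from the surjectivity of $H^i(\mathbb C)\to H^i(\mathcal O)$ is a principle of Kollár and Esnault–Viehweg.

## §1. Recollections

**1.0.** Let $X$ and $M$ be as in the Theorem, with $n=\dim X$, $T=T_X$ and $K_X^{-1}=S^2$. We give $M$ its reduced structure. Let $U\to M$ be the universal curve and $\psi=\omega_{U/M}$. Let $k$ be the degree of $S$ on a line, and put
$$c=2k-1.$$
The lines through a general point are free, so $k\geq1$. Let $X^\circ$ be the complement of the union of the non-free members of $M$. Its preimage $U^\circ\subset U$ is smooth and projective over $X^\circ$, of relative dimension $c-1$, and $\psi$ is ample on the fibres.

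Resolutions of singularities are the functorial ones: they are projective, commute with smooth morphisms, and do not change the smooth locus.

**1.1. Duality.** (a) Let $Z$ be a reduced complex space of pure dimension. Let $\omega_Z^\bullet$ be its dualizing complex, placed so that its lowest cohomology sheaf $\omega_Z$ is in degree $0$. Put $\tilde{\mathcal O}_Z=R\pi_*\mathcal O$ for a resolution $\pi$.

Both complexes are Grothendieck duals of sheaves, namely of $\mathcal O_Z$ and, by Grauert–Riemenschneider, of $\pi_*\omega$. Hence *their local cohomology along a subset of codimension $\geq i$ vanishes in degrees $<i$*. In particular, if $\Delta$ has pure codimension $c$, the classes in $H^c_\Delta$ form a sheaf. They are determined by their restriction to a dense Zariski open part of $\Delta$, and they extend across subsets of codimension two in $\Delta$.

If $Z$ is normal and $\omega_Z$ is invertible, put $\mathcal O^!_Z=\omega^\bullet_Z\otimes\omega_Z^{-1}$. There are natural maps $\mathcal O_Z\to\mathcal O_Z^!\to\tilde{\mathcal O}_Z$, which are isomorphisms where $Z$ has rational singularities.

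(b) ([K1], [T].) Let $h:H\to B$ be a surjective projective morphism of manifolds whose general fibre is connected of dimension $r$. Then $R^ih_*\omega_{H/B}=0$ for $i>r$, and the trace $R^rh_*\omega_{H/B}\to\mathcal O_B$ is an isomorphism. Dually, $Rh_*\mathcal O_H$ is locally a finite complex of free modules in degrees $\geq0$.

**1.2. Hodge theory.** *Let $F$ be a closed subvariety of a projective manifold $Z$. If $b\in H^c(Z;\mathcal O)$ vanishes on a resolution of each component of $F$, then it vanishes on a neighbourhood of $F$.*

Indeed, lift $b$ to a class of type $(0,c)$ in $H^c(Z;\mathbb C)$. The lift vanishes on the resolutions, hence on $F$ by [D], 8.2.7, hence on a neighbourhood that retracts to $F$.

**1.3. Rationally connected manifolds.** (a) The manifold $X$ is simply connected. Homological and algebraic equivalence agree in $CH^2(X)$, and if $b_3(X)=0$ then $CH^2(X)$ injects into $H^4(X;\mathbb Z)$; see [BS].

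(b) *Let $n\geq2$. For each $x\in X$ there is a component $\mathcal T$ of the space of pointed rational curves such that $\mathcal T\to X$ has irreducible general fibre, and $\mathcal T$ contains a very free curve, birational onto its image and marked at $x$.*

By [K2], Theorem 6 and its corollary, there is a family of very free curves whose general member has irreducible preimage in any given irreducible finite cover of $X$. Attach a member to a general very free curve through $x$, and smooth the union keeping $x$ fixed. This defines $\mathcal T$. The curves of $\mathcal T$ lift to the Stein factorization of $\mathcal T\to X$. Hence so does a general member of the first family, and the Stein factorization has degree one.

**1.4. The case $k=1$.** Let $\mathcal N$ be the normal bundle of the universal line. Then $\mathcal N\otimes S^{-1}$ has Euler characteristic zero on the lines. Since $ch_2(T)=0$, Riemann–Roch shows that its determinant of cohomology is numerically trivial on $M$. So on each component of $M$ the canonical section of the inverse determinant vanishes everywhere or nowhere. It is nonzero at a free line, and $M$ is connected.

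Hence all normal bundles are trivial and $U\to X$ is étale, so $U=X$. The rational Pontryagin classes of this $\mathbb P^1$-bundle come from $M$, and therefore $\mathrm{Wit}(X)=0$.

From now on $k\geq2$.

## §2. Determinant lines

**2.1.** Fix $E=\mathbb C/\Lambda$ with its coordinate $z$. A *bubbled curve* is either $E$, or $E$ with one $\mathbb P^1$ attached at a point $w$. Bubbled curves form a smooth stack $\mathfrak M$, in which the nodal ones form a smooth divisor $\mathsf D$. The form $dz$ identifies the conormal bundle of $\mathsf D$ with the cotangent line $\psi$ of the bubble at the node.

Let $\rho$ be the smoothing parameter. The automorphisms of the bubble act on the chart $(w,\rho)$ by $\rho\partial_\rho$ and $\rho\partial_w$. Thus
$$K_{\mathfrak M}=\mathcal O(-2\mathsf D).\tag{2.1}$$

We write $\lambda(a)$ for the determinant of cohomology of a virtual bundle $a$ on a family of curves.

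A bundle on $E$ near the trivial one is given by an operator $\bar\partial+\mathrm{const}\cdot x\,d\bar z$ with a small matrix $x\in\mathrm{End}\,V$. We normalize the constant so that in rank one $x$ is the coordinate on $\mathrm{Pic}^0E=E$. The constant forms identify the cohomology of the bundle with the complex $x:V\to V$. This gives a trivialization $\mathrm{can}$ of $\lambda$, multiplicative in exact sequences.

Let $G$ be a product of general linear groups, and let $S$ also denote a character of $G$. Let $r$ be a virtual representation whose weights $\mu$ and multiplicities $n_\mu$ satisfy $\sum n_\mu\mu^i=0$ for $i=0,1,2$. For $m>0$ put
$$r'=m(S-S^{-1})+r,$$
and denote its multiplicities by $n'_\mu$. Consider the stack of $G$-bundles on bubbled curves with fixed degrees on the whole curve and on the bubble, where $S$ has degree $k$ on the bubble. We restrict to a large open substack of finite type whose complement has high codimension.

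**2.2. Lemma.** *After $m$ and $r$ are multiplied by a common integer, the following hold.*

(a) *$\lambda(r')^{-1}$ has a section $\tau$ with divisor $mk\mathsf D$, unique up to a constant.*

(b) *The leading coefficient of $\tau$ along $\mathsf D$ is the product of the section $\tau$ for the restriction of the bundle to $E$ and a nonvanishing factor that depends only on the bubble.*

(c) *Near the trivial bundle on $E$, $\ \tau=\mathrm{const}\cdot\prod_\mu\bigl(\mu(x)/\sigma(\mu(x))\bigr)^{n'_\mu}\cdot\mathrm{can}$.*

The stack is a smooth quotient stack, and the dualizing sheaf of the universal curve is $\mathcal O(\text{bubble})$. Riemann–Roch gives $\lambda(r')=-mk\mathsf D$ in its rational Picard group. Invertible functions are constant, because semistable bundles on $E$ have a projective moduli space. This proves (a).

For (b), fix the bundle on the bubble. The remaining data are $w$, a bundle on $E$, and a trivialization of it at $w$. Invertible functions of these data are again constant, since nontrivial characters of $G$ are not invariant under central automorphisms. So the quotient of the two sections descends to the stack of bubbles.

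It suffices to check (c) on a maximal torus. The canonical sections of the lines $\lambda(\mu)^{-1}$, $\mu\neq0$, give the meromorphic section $\prod\mu(x)^{n'_\mu}\cdot\mathrm{can}$. Its quotient by $\tau$ is a meromorphic function on a power of $E$, with the same divisor as $\prod\sigma(\mu(x))^{n'_\mu}$. The latter function is periodic, because $\sum n'_\mu\mu^2=0$ and $\sum n'_\mu\mu$ is even. So the two are proportional. $\triangle$

**2.3.** Put $v=T-n-(S-S^{-1})\in K(X)$. It has rank zero, trivial determinant, and $c_2(v)=-p_1/2$. Let $F^\bullet$ be the filtration of $K(X)$ by codimension of support. Recall that $c_2$ identifies $F^2/F^3$ with $CH^2(X)$, and that $F^\bullet$ agrees rationally with the $\gamma$-filtration ([F], Chapter 15).

In case (a) of the Theorem, $v\in F^3$ by 1.3(a). In either case we obtain a relation
$$m(T-n)=r'(\mathcal G)+a_1-a_0.\tag{2.2}$$
Here $\mathcal G$ is a $G$-bundle on $X$ and $r'$ is as in 2.2. The classes $a_0,a_1$ are two members of a family of virtual bundles $a_\gamma$ over a smooth connected projective curve $\Gamma$. In case (a) we take $a_\gamma=0$.

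## §3. Quasi-maps

**3.1.** Embed $X$ in $\mathbb P^N$, and let $e$ be the degree of the lines. Let $C\subset\mathbb C^{N+1}$ be the affine cone. The tangent bundle of $C\setminus0$ descends to an extension $\hat T$ of $T$ by $\mathcal O$.

Choose homogeneous polynomial vector fields $\xi_a$ of degree $s+1\geq2$ on $\mathbb C^{N+1}$ that are tangent to $C$ and span its tangent spaces away from $0$. We take $s$ so large that they lift to linear vector fields on each bundle and each exact sequence used in (2.2). For the $a_\gamma$ the lifts are chosen locally on $\Gamma$.

For a closed disc $D$, let $P$ be the Banach analytic space of holomorphic maps $p:D\to C$ that are continuous and nowhere zero on the boundary. The zeros of $p$ are its *base points*. For small holomorphic functions $h_a$, the *flows* $p\mapsto\exp(\sum h_a\xi_a)p$ are local automorphisms of $P$.

Write $p=ug$, with $u$ a polynomial and $g$ nowhere zero. Let $I_p$ be the sheaf generated by the $\xi_a(p)$. Then $I_p=u^{s+1}g^*\hat T$.

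**3.2. Lemma.** *Near each point, $P$ is the product of a finite-dimensional germ, called the slice, and a Banach ball that moves it by flows.*

Let $\mathcal R$ be the disc algebra. The sections of $I_p$ form a projective $\mathcal R$-module $I$. It has finite codimension in the module of sections of $g^*\hat T$, which is a direct summand of $\mathcal R^{N+1}$. Choose a closed complement $I'$ of $I$, and a splitting $i\mapsto h(i)$ of the surjection $(h_a)\mapsto\sum h_a\xi_a(p)$.

The map $(i',i)\mapsto\exp(\sum h_a(i)\xi_a)(p+i')$ is a local isomorphism $I'\times I\to\mathcal R^{N+1}$. It identifies $P$ with $(P\cap(p+I'))\times I$. On $I'$ the linearized equations of $C$ have finite-dimensional kernel and closed complemented image. So the first factor is finite-dimensional. $\triangle$

Subspaces stable under flows are therefore products with the ball. Their normalizations and resolutions are defined on slices, and codimension is measured on slices.

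We regard these spaces as sheaves on the category of finite-dimensional complex spaces, and take cohomology accordingly. Thus a class pulls back to any family. Cohomology on a slice times a ball is a limit of cohomologies on the slice times finite-dimensional spaces, so the vanishing in 1.1(a) persists. All our constructions are invariant under multiplication of $p$ by invertible functions.

**3.3.** Let $P^+$ be the normalization of the closure of the maps without base points. Stable maps to $D\times X$ with a given associated quasi-map form a space projective over $P$; this is the usual contraction of the graph space [G]. They may be viewed as maps to the blow-up of $C$ at $0$, so flows act on them.

Let $\tilde P$ be the resolution of the closure, in this space, of the maps without base points. We have $\pi:\tilde P\to P^+$. A disc with a free curve attached is unobstructed. If the curve has no automorphisms, $\tilde P$ coincides near it with the space of stable maps, and the boundary $\mathsf D$ is a smooth divisor.

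A point of $P^+$ is **standard** if its fibre in $\tilde P$ contains a disc with a single line from $U^\circ$ attached. The fibre is connected, and $U$ is open and closed among pointed stable maps. So the fibre is a connected component of a fibre of $U^\circ\to X^\circ$. Thus the standard points form a manifold $\Delta^\circ$ of codimension $c$.

**3.4. Charts.** Let $L$ be a line bundle of positive degree on $E$. Let $Q\subset\mathbb P(H^0(E;L)^{N+1})$ be the scheme of quasi-maps to $X$.

Cover $E$ by a disc and the complement of a smaller disc, meeting in an annulus $\mathbb A$. Choose finitely many sections $h_l$ of $L^{-s}$ on $\mathbb A$ that span $H^1(E;L^{-s})$. Let $Z$ be the space of triples $(p',p'',t)$, modulo scaling, where $p',p''$ are quasi-maps on the two pieces, $t=(t_{la})$ is small, and
$$p''=\exp\Bigl(\sum t_{la}h_l\xi_a\Bigr)p'\quad\text{on }\mathbb A .$$
This is a finite-dimensional complex space. The function $t$ is a section of a vector bundle $\mathrm{Ob}$ on $Z$, with zero scheme $Q$. Let $\mathcal K$ be its Koszul complex.

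*At each point of $Q$, restriction to small discs around the base points gives a smooth map from $Z$ to the product of the slices.* Indeed, along a small extension, liftings with prescribed slice components exist locally on $E$ by 3.2. The obstruction to gluing them lies in $H^1(E;I_p)$. Since $I_p$ is a quotient of a sum of copies of $L^{-s}$, a change of $t$ cancels it.

We write $Z^+$ and $\tilde Z$ for the analogues of $P^+$ and $\tilde P$.

A bundle on $X$ with lifts of the $\xi_a$ gives a bundle on the curves parametrized by $\tilde Z$, by gluing along $\mathbb A$ with the lifted flow. On the locus with no bubble, or with a single free one, deformation theory gives
$$\omega_{\tilde Z}\otimes\det\mathrm{Ob}=\lambda(\hat T)^{-1}\otimes K_{\mathfrak M}.\tag{3.1}$$

## §4. The instanton class

**4.1.** Take $L=\mathcal O(e\cdot0)$ with its canonical section $u$, and take $\mathbb A$ far from $0$. The quasi-maps $ux$ form a copy of $X$ in $Q$. Choose a connected component $X'$ of its preimage in $Z^+$ that contains standard points. From now on we keep only those components of $U^\circ$ that occur over $X'$, and "standard" refers to them.

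Let $W\subset Z^+$ be a small neighbourhood of $X'$, and let $\tilde X'\subset\tilde W$ be the preimages in $\tilde Z$. Since $\tilde X'$ is connected, it maps to $U$. So $\tilde W$ carries a family of bubbled curves whose bubbles are lines from $M$.

*The zero set of $t$ in $W$ is $X'$.* Indeed, a zero with a base point is constant on $E$, and then $L\cong\mathcal O(e\cdot w)$ gives $w=0$. Zeros without base points cannot accumulate at $X'$, because a contracted elliptic curve with one immersed tail cannot be smoothed ([V], Lemma 5.9).

Put $Y=(W,\mathcal K)$. This is a proper derived space.

Let $W_0$ be the space of points of $Z$ near $X$ with a base point of order $e$ at some $w$ near $0$. It is a manifold, and a Kuranishi chart for maps $E\to X$ of degree zero. Hence
$$Y_0=(W_0,\mathcal K)=T[-1]X,\qquad H^0(Y_0;\mathcal O)=\bigoplus_iH^i(X;\Omega^i_X),$$
cf. [C]. For a bundle pulled back from $X$, the matrix $x$ of 2.1 is a fixed nonzero multiple of its Atiyah class. The volume form $\mathrm{can}$ on $Y_0$ is the coordinate Berezinian, and integration against it is $\int_X$.

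Let $\Delta$ be the normalization of the closure of $\Delta^\circ$ in $W$. It has a finite surjective map $f:\Delta\to W_0$. So $Y$ has virtual dimension $c$.

The whole locus in $W$ with a base point is finite over $W_0$, and its non-standard part lies over $X\setminus X^\circ$. Therefore
$$\text{the non-standard base points have codimension}\ \geq c+1\ \text{in }W.\tag{4.1}$$
No assumption on the dimension of $M$ is needed for this.

**4.2. Proposition.** (a) *The sheaf $\omega_W$ is invertible.*

(b) *There is a nowhere vanishing section $\Omega_U$ of $\omega_{U^\circ/X^\circ}\otimes\psi^{k-1}$ with the following property. A local generator of $\omega_W$ vanishes to order $k-2$ along the divisor $\mathsf D$ over $\Delta^\circ$. Dividing its leading coefficient by $\Omega_U$ defines an isomorphism $R:\omega_W|_\Delta\to f^*\omega_{W_0}$.*

(c) *The restriction of $\omega_W\otimes\det\mathrm{Ob}$ to $Y$ has a generator $\Omega$ with*
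$$R(\Omega)=f^*\Bigl(\prod_i\frac{x_i}{\sigma(x_i)}\cdot\mathrm{can}\Bigr).$$

Two choices of lifts of the $\xi_a$ to a bundle give glued bundles that differ by an automorphism over $\mathbb A$. The ratio of their determinant lines is the determinant line of that automorphism. It depends only on $(p'|_{\mathbb A},t)$ and is trivialized for $t=0$. Using suitable lifts for each exact sequence in (2.2), we get on $\tilde W$, and compatibly on $W_0$,
$$\lambda(\hat T)^{-m}\cong\lambda(r')^{-1}\otimes\mathcal A\otimes\mathcal B_1 .\tag{4.2}$$
Here $\mathcal A$ is a product of such ratios, and $\mathcal B_\gamma=\lambda(a_0-a_\gamma)$. The bundle $\mathcal A$ comes from $W$ and is trivialized on $Y$. On $Y_0$ the isomorphism respects $\mathrm{can}$.

The bundle $\mathcal B_1$ occurs only in case (b) of the Theorem. We use repeatedly that maps from $\Gamma$ to an affine group are constant. The group $\mathrm{Pic}^0U$ is a vector group, so all $\mathcal B_\gamma$ are trivial on $U$. Their classes near a fibre of $\pi$ then lie in $R^1\pi_*\mathcal O$, so they are constant in $\gamma$. Thus $\mathcal B_\gamma$ descends to $W$.

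On $Y$ the bundle $\mathcal B_\gamma$ does not depend on the lifts. It lies in the kernel of $\mathrm{Pic}\,Y\to\mathrm{Pic}\,\tilde X'$, which is affine, so it is trivial. The ratio of this trivialization to $\mathrm{can}$ is a map from $\Gamma$ to $H^0(\Delta;\mathcal K)^*/\mathbb C^*$, hence constant. So $\mathcal B_1$ is trivialized on $Y$ compatibly with $\mathrm{can}$.

Being trivialized on $Y$, the bundle $\mathcal A\otimes\mathcal B_1$ has a canonical $m$-th root $\mathcal E$ near $X'$, also trivialized on $Y$. By (4.2), $\tau$ generates the $m$-th power of $\lambda(\hat T)^{-1}(-k\mathsf D)\otimes\mathcal E^{-1}$. Its $m$-th roots form a $\mu_m$-torsor on $\tilde W$, whose restriction to $\tilde X'$ is pulled back from $U$.

We claim that the torsor on $U$ is trivial. In case (b) this follows from $H_1(U;\mathbb Z)=0$. In case (a), filtering by the order of vanishing at the node gives $\lambda(S-S^{-1})=\psi^k$ on $U$. So the underlying line bundle of the torsor is $\lambda(v)^{-1}$.

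Take a connected projective curve in $U$. The corresponding lines sweep out a set of dimension at most two. Since $v\in F^3$, the moving lemma represents $v$ by sheaves supported away from that set. Thus $\lambda(v)$ is trivial on the curve, and hence so is the torsor. Some such curve surjects on $\pi_1(U)$, which proves the claim.

After shrinking $W$ we may therefore write $\tau=\Omega^m$. By (3.1), $\Omega$ generates $\omega_W\otimes\det\mathrm{Ob}\otimes\mathcal E^{-1}$ away from the locus with base points. That locus has codimension $c\geq3$, and (a) follows.

By (2.1), $\Omega$ vanishes along $\mathsf D$ to order $k-2$. Its leading coefficient is a section of $\omega_{\mathsf D}\otimes\psi^{k-1}\otimes\det\mathrm{Ob}\otimes\mathcal E^{-1}$. Lemma 2.2(b) factors it into a section $\Omega_U$ and the $m$-th root of $\tau$ on $W_0$. This gives (b), and Lemma 2.2(c) with (2.2) gives (c). $\triangle$

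**4.3.** By 4.2(b), the fibres of $\mathsf D\to\Delta^\circ$ have canonical bundle $\psi^{1-k}$. By Kodaira vanishing, $P^+$ has rational singularities along $\Delta^\circ$, and $R\pi_*\psi^{-j}=0$ for $0<j<k-1$. The section $\Omega_U$ identifies $R\pi_*\psi^{1-k}$ with $\mathcal O_{\Delta^\circ}[1-c]$. So near $\Delta^\circ$ there is a distinguished triangle
$$\mathcal O\longrightarrow R\pi_*\mathcal O((k-1)\mathsf D)\longrightarrow\mathcal O_{\Delta^\circ}[1-c].$$
The boundary of $1$ is the **instanton class** $\beta\in H^c_{\Delta^\circ}(\mathcal O)$.

We have used $dz$ to identify the conormal bundle of $\mathsf D$ with $\psi$. Hence *rotations of the disc act on $\beta$ with the nonzero weight $\pm(k-1)$.*

Let $\bar\Delta\subset P^+$ be the closure of the set of points whose restriction to a small disc around some base point is standard.

**4.4. Lemma.** (a) *On $W$ the class $\beta$ extends uniquely to $H^c_{\bar\Delta}(\mathcal O^!)$, and its integral over $Y$ is a nonzero multiple of $\mathrm{Wit}(X)$.*

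(b) *On the whole of $P^+$ it extends uniquely to $H^c_{\bar\Delta}(\tilde{\mathcal O})$. If the base points lie in several disjoint discs, the extension is the sum of the classes of these discs.*

In (a), the integral is the map $H^c(W;\mathcal O^!\otimes\mathcal K)\to\mathbb C$ given by multiplication by $\Omega$ and the Grothendieck trace. Consider the composition
$$\omega_W\xrightarrow{\ R\ }f^*\omega_{W_0}\longrightarrow\omega_\Delta\longrightarrow\omega_W^\bullet[c],$$
where the second arrow is the pull-back of forms and the third is the Gysin map. Over $\Delta^\circ$ it is multiplication by $\beta$, up to sign: both maps take the leading coefficient along $\mathsf D$, divide by $\Omega_U$ and apply the Gysin map. So it defines the extension.

Traces are compatible with Gysin maps. Thus $\int_Y\beta$ is $\pm\deg f$ times the integral over $Y_0$ of the form in 4.2(c). This proves (a).

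For (b), consider a point of $\bar\Delta$ with a single base point, of order $e$. Restricting to a small disc and rescaling brings it close to $X'$. There the slices are those of $W$, so (a) and the map $\mathcal O^!\to\tilde{\mathcal O}$ give the extension. Where there are further base points, we add the contributions of the separate discs.

There remain the points $p=(z-w)^eg$ of $\bar\Delta$ with $g(w)=0$. Having a base point is a condition of codimension at least one on $g$, and prescribing its position is one more. So these points have codimension at least two in $\bar\Delta$, and 1.1(a) applies. $\triangle$

By uniqueness, the local classes glue to a class $\beta\in H^c(\tilde Z;\mathcal O)$ for every chart of 3.4.

**4.5. Lemma.** *Let $\Phi\subset\tilde P/\mathbb C^*$ be the preimage of $\{z^dx:x\in X\}$. Then $\beta$ vanishes on every projective manifold mapping to $\Phi$.*

The circle of rotations acts on the projective variety $\Phi$, and on the resolutions of its components. It acts trivially on their integral cohomology, hence on $H^c(\mathcal O)$. Since $\beta$ has nonzero weight, it vanishes on these resolutions.

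A projective manifold mapping to $\Phi$ is dominated by one that maps to such a resolution. Pull-back on $H^c(\mathcal O)$ along a surjection of projective manifolds is injective. $\triangle$

## §5. Vanishing

**5.1. Teeth.** Let $\mathcal T$ be a family as in 1.3(b), of degree $d$. Let $B\subset P$ be the manifold of maps $z^dg$ with $g$ nowhere zero. Consider in $\tilde P$ the discs with a free member of $\mathcal T$ without automorphisms attached at $0$. They form a submanifold that is smooth over $B$. Let $H$ be the resolution of its closure.

The map $H\to B$ is projective and surjective, with connected general fibre. Its critical values form a proper analytic subset of $B$.

Choose distinct points $z_j\in E$, $j\in J$, away from $0$ and $\mathbb A$. Choose small discs $D_j$ around them and $D_0$ around $0$, and families $\mathcal T_j$ of degrees $d_j$. Let $Z_J$ be a chart for $L=\mathcal O(e\cdot0+\sum d_jz_j)$. Requiring $p|_{D_j}\in B_j$ for some of the $j$ gives a chart for the remaining ones. Requiring it for all $j$ gives a chart for $\mathcal O(e\cdot 0)$, and we use that chart to define $W$ and $Y$.

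Put $H_j^W=W\times_{B_j}H_j$, of relative dimension $r_j$ over $W$. A power of a relatively ample class, suitably normalized, gives
$$\kappa_j\in H^{r_j}(H^W_j;\omega_{H^W_j/W}),\qquad\mathrm{tr}\,\kappa_j=1 .$$
By 1.1(b), *over a Stein open set, $\kappa_j$ equals the class of any section consisting of free teeth*. Let $\beta_j$ be the instanton class of the disc $D_j$, and put
$$\varphi_j=\mathrm{tr}(\kappa_j\beta_j)\in H^c(W;\mathcal O).$$

Call $J$ **sufficient** if it is a disjoint union of groups $J_1,\dots,J_l$ with the following data. There is a covering of $X$ by small balls $X_i$. For each $j\in J_i$ there is a section of $\mathcal T_j$ near $\bar X_i$ consisting of free teeth, with tangent vectors $v_j$ at the marked point. Finally, $J_i$ contains at least $(c+2)(\nu+1)$ disjoint $n$-tuples whose vectors $v_j$ form a basis of $T$ over $\bar X_i$. Here $\nu=s\cdot\max(e,d_j)$.

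Sufficient sets exist. The deformations of a very free curve fixing $x$ have tangent vectors spanning $T_x$. So we first choose finitely many balls and families, and then repeat the teeth at new points $z_j$.

**5.2. Proposition.** *If $J$ is sufficient, then $\ \beta+\sum_{j\in J}\varphi_j=0$ in $H^c(W;\mathcal O^!\otimes\mathcal K)$.*

Let $V$ be obtained from a neighbourhood of $X$ in $Z_J$ by base change to $\tilde P$ at each $D_j$, and to the neighbourhood of $X'$ in $P^+$ at $D_0$. By 3.4, it is locally the product of a slice at $D_0$ and a manifold. It carries the class
$$\beta_V=\beta_0+\sum_j\beta_j\in H^c(V;\mathcal O^!).$$

*Step 1: the global argument.* Let $O\subset V$ be the largest open set on which the following hold:

- the disc $D_0$ has no non-standard base point;
- $t$ is a regular sequence;
- the zero locus of $t$ has rational singularities, and maps without base points are dense in it.

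We claim that $\beta_V=0$ in $H^c(O;\mathcal K)$, after shrinking $V$.

Let $\tilde Q$ be a resolution of the closure in $\tilde Z_J$ of the set of genuine maps $E\to X$. It is a projective manifold, and $\beta$ pulls back to it. Let $F\subset\tilde Q$ be the preimage of $X$. After a modification, a neighbourhood of $F$ maps to $\tilde P/\mathbb C^*$ for each of our discs, and there $\beta=\beta_0+\sum\beta_j$.

By Lemma 4.5, $\beta$ vanishes on resolutions of the components of $F$. By 1.2, it vanishes near $F$. Now pass to a common resolution with the zero locus of $t$ in $O$. That locus has rational singularities, so the claim follows.

*Step 2: removing the singular points.* For each group $J_i$ consider three spaces:

- $\mathsf H_i=\prod_{j\in J_i}H_j$;
- a small neighbourhood $\mathsf G_i$ of the chosen teeth in $\prod_{j\in J_i}\tilde P$;
- their intersection $\mathsf T_i$, which is open in $\mathsf H_i$ and closed in $\mathsf G_i$.

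A word $a\in\{\mathsf H,\mathsf T,\mathsf G\}^l$ determines a base change $V_a\to V$. Put
$$\mathcal C=\mathop{\mathrm{holim}}_{a\neq\mathsf H\cdots\mathsf H}R\Gamma(V_a;\mathcal O^!\otimes\mathcal K).$$
We claim that $\beta_V$ vanishes in $H^c(\mathcal C)$.

Let $a$ contain the letter $\mathsf G$, say in place $i$. Let $V'_a$ be obtained from $V_a$ by replacing $H_j$ with $B_j$ in all the $\mathsf H$-factors. Then:

$(*)$ *For each $K\subset J$ with $|K|\leq c+1$, the section $t$ is submersive along the fibres of the smooth map from $V'_a$ to the product of the slices at $D_0$ and at the $D_j$, $j\in K$.*

By compactness, after shrinking, it is enough to check this where the map is constant on $E$, with value $x$. There, after division by the canonical section of $L$, a first order deformation is a $\hat T_x$-valued meromorphic function. Those vanishing to order $\nu$ at a base point do not move its slice component.

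For $j\in J_i\setminus K$, moving the tooth allows a simple pole in the radial direction. Smoothing its node allows a simple pole along $v_j$, modulo the radial direction. So the obstruction to $(*)$ is built from the groups $H^1$ of two sheaves:

- scalar functions with these zeros and with simple poles at $J_i\setminus K$;
- $T_x$-valued functions with these zeros and with simple poles along the $v_j$.

The prescribed zeros have total degree at most $(c+2)\nu$. More than $(c+2)\nu$ of the $n$-tuples avoid $K$, and in the construction of 5.1 they are repetitions of a single basis. We always take them so. Then both sheaves contain, with finite colength, a sum of line bundles of positive degree. Their $H^1$ vanishes, which proves $(*)$.

Call a point of $V$ *special* if $D_0$ has a non-standard base point, or if $p|_{D_j}$ is a critical value of $H_j\to B_j$ for more than $c$ indices $j$.

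The non-special points of $V_a$ map into $O$. To see this, apply $(*)$ with $K$ consisting of the critical indices and any one further index $j$. The tangent vectors in question lift from $V'_a$ to $V_a$: by flows at the indices in $K$, and by smoothness at the others. So the zero locus of $t$ in $V$ is smooth over the product of the slices at $D_0$ and $D_j$, for each $j$. The same conclusion holds for words containing $\mathsf T$, since $\mathsf T_i\subset\mathsf G_i$.

By Step 1, $\beta_V$ therefore vanishes in the limit $\mathcal C$ formed with the special points removed. It remains to show that the local cohomology of $\mathcal C$ along the special locus vanishes in degrees $\leq c$.

For one group, the limit over $\mathsf H\leftarrow\mathsf T\to\mathsf G$ is an extension of the $\mathsf G$-term by the fibre of the restriction from $\mathsf H$ to $\mathsf T$. Omitting the word $\mathsf H\cdots\mathsf H$ removes the piece in which all $l$ factors are such fibres. Hence $\mathcal C$ is built by extensions and fibres from words containing $\mathsf G$.

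For such a word, $(*)$ shows that $\mathcal O^!\otimes\mathcal K$ on $V'_a$ is locally the dualizing complex of the zero locus of $t$. By $(*)$ and (4.1), the special points have codimension at least $c+1$ in that locus. By 1.1(b), the direct image of $\mathcal O_{V_a}$ on $V'_a$ is locally a complex of free modules in degrees $\geq0$. Now 1.1(a) gives the required vanishing, and the claim is proved.

*Step 3: the trace.* Restrict to the words in $\mathsf H$ and $\mathsf T$. Let $H^W$ be the fibre product of all the $H_j^W$ over $W$. By Step 2 and Mayer–Vietoris, $\beta_V$ vanishes on the open subset of $H^W$ where, for some $i$, the $i$-th group of teeth lies in $\mathsf T_i$.

Shrink $W$ and cover it by Stein open sets $W_i$ over which the chosen teeth give a section lying in $\mathsf T_i$. By 5.1, the class $\prod_{j\in J_i}\kappa_j$ vanishes over $W_i$ off this section.

We now have $l+1$ classes and $l+1$ open sets covering $H^W$, with each class vanishing on the corresponding set. So the product $\beta_V\prod_j\kappa_j$ is zero. Its trace is $\beta+\sum\varphi_j$. $\triangle$

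**5.3. End of the proof of the Theorem.** Take two disjoint copies $J'$ and $J''$ of a sufficient set. Their union is sufficient too. Choose a chart for the union and restrict it to charts for $J'$ and $J''$. The spaces $W$, $Y$ and the classes $\varphi_j$ are then the same in all three cases. Proposition 5.2 gives
$$\beta+\sum_{J'}\varphi_j=0,\qquad\beta+\sum_{J''}\varphi_j=0,\qquad\beta+\sum_{J'\cup J''}\varphi_j=0 .$$
Hence $\beta=0$ on $Y$. By Lemma 4.4(a), $\mathrm{Wit}(X)$ vanishes at $\Lambda$, and $\Lambda$ was arbitrary. $\triangle$

**5.4.** Every Fano manifold has a covering family of rational curves whose members through a general point do not break. The stronger assumption that all members stay smooth gave us two things: that $Y$ is supported on $X'$, and the estimate (4.1).

If curves of the family break, their pieces can separate and move along $E$. They then produce singular strata of codimension at most $c$, across which the argument of Step 2 does not apply. This case remains open here, as does the removal of the conditions on $b_3(X)$ and $H_1(M)$, which were used only in 2.3 and 4.2.
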